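\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\advance\textwidth 2cm
\advance\oddsidemargin -1.0cm

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\curl}{\mathop{\rm curl}}

\begin{document}

\title{OPTIMAL CURVATURE-BASED HYPERBOLIC\\ SYSTEMS FOR GENERAL RELATIVITY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We put the vacuum Einstein equations in a first order symmetric hyperbolic
form that has only physical characteristics, represents the curvature by the
ten Weyl components alone, and has four modes on the light cone.  We prove
that four is the minimum for strongly hyperbolic systems that have only
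physical characteristics and carry plane gravitational waves.  Under
rotational covariance the minimum is five, and this too is attained.
\end{abstract}

\section{Introduction}

A hyperbolic form of Einstein's equations propagates more than gravitational
radiation.  Besides the two polarizations of a gravitational wave it has gauge
modes and constraint-violating modes, whose speeds depend on how the
constraints were used.  One says that a system has \emph{only physical
characteristics} if every mode either moves along the light cone or is at rest
relative to the reference observers.  Let $m$ be the number of real modes that
move at the speed of light in a given direction.  It is the multiplicity of
the light cone in the characteristic polynomial, and it counts the fields that
enter through a boundary at rest.  One would like $m$ to be close to two.

Friedrich \cite{Fri96} obtained from the Bianchi identities a symmetric
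hyperbolic system for the ten components of the Weyl tensor.  It has $m=2$,
but it also has an unphysical cone of speed $1/2$.  Choquet-Bruhat, York and
Anderson \cite{CBYA,ACBY} removed this cone by evolving a double two-form with
36 components.  Their Einstein-Bianchi system has 66 unknowns and $m=18$,
twelve of these modes being in the curvature.  Bonilla \cite{Bon} found a
family of systems for the same 36 components.  The Einstein-Christoffel system
of Anderson and York \cite{AY}, which does not use the curvature, has only
physical characteristics and $m=6$.  Many further systems have been written in
metric \cite{KST,ST}, tetrad \cite{BB} and self-dual \cite{YS,Shaw} variables.
We know of none with only physical characteristics and $m<6$, and of no
earlier lower bound for $m$ beyond the obvious one.

In this paper we determine the minimum.  We construct a symmetric hyperbolic
system with only physical characteristics, no curvature unknowns beyond the
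Weyl tensor, and $m=4$ (Theorem 1).  We then show that $m\ge4$ for every
strongly hyperbolic system with only physical characteristics that carries
gravitational waves in the sense of Sec.~5, whether or not it is based on the
curvature (Theorem 2).  The principal part of our system is the only
symmetrizable one of its size (Theorem 3).  It is not rotationally covariant.
For covariant systems the sharp bounds are five modes and thirteen unknowns
(Theorem 4).  The comparison is as follows.
\begin{center}
\begin{tabular}{lccc}
system & curvature unknowns & $m$ & other speeds\\ \hline
Friedrich's Bianchi system \cite{Fri96} & 10 & 2 & $0,\ \pm1/2$\\
Einstein-Bianchi \cite{CBYA} & 36 & 18 & $0$\\
Einstein-Christoffel \cite{AY} & none & 6 & $0$\\
Sec.~4 & 10 & 4 & $0$\\
Sec.~7 (covariant) & 13 & 5 & $0$
\end{tabular}
\end{center}
We work in four dimensions, in vacuum, with a cosmological constant $\Lambda$.

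\section{Maxwell-Neutrino Hyperbolic System}

Let $\Sigma$ be an oriented three-manifold, so that $\R\times\Sigma$ admits
global frames.  A frame $e_a$ with dual $\theta^a$ defines the metric
$g=\eta_{ab}\theta^a\theta^b$, $\eta=\mathrm{diag}(-1,1,1,1)$.  Indices
$a,\dots,e$ run from 0 to 3 and $i,j,k,l$ from 1 to 3.  Let $\nabla$ be a
metric connection,
\[
\nabla_{e_a}e_b=\omega_a{}^c{}_b\,e_c,\qquad \omega_a\in so(1,3).
\]
We do not assume that its torsion vanishes.  Let $C$ be a tensor with the
algebraic symmetries of a Weyl tensor, and let $\psi_0,\dots,\psi_4$ be its
Newman-Penrose components in the null tetrad formed from
$(e_0\pm e_3)/\sqrt2$ and $(e_1\pm ie_2)/\sqrt2$.  We write $\nabla_a\psi_r$
for the $r$th component of $\nabla_aC$.  It equals $e_a(\psi_r)$ plus terms
bilinear in $\omega_a$ and $C$.  Put
\[
D=\nabla_0+\nabla_3,\quad \Delta=\nabla_0-\nabla_3,\quad
\delta=\nabla_1+i\nabla_2,\quad \bar\delta=\nabla_1-i\nabla_2 ,
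\]
\begin{equation}\label{XY}
X_r=D\psi_{r+1}-\bar\delta\psi_r,\qquad
Y_r=\Delta\psi_r-\delta\psi_{r+1},\qquad r=0,\dots,3 .
\end{equation}
Up to constant factors these are the eight components of
$\nabla^{AA'}\psi_{ABCD}$ \cite{PR}.  Their real and imaginary parts and the
components of $\nabla_{[a}C_{bc]de}$ are constant linear combinations of one
another.  The Bianchi equations are thus $X_r=Y_r=0$.  The equations
$\nabla_{[1}C_{23]de}=0$, which do not contain $\nabla_0$, are equivalent to
\begin{equation}\label{div}
X_r=Y_{r+1},\qquad r=0,1,2 .
\end{equation}

Five evolution equations must be selected from the eight.  Given weights
$a_0,\dots,a_3\ge0$, and $a_{-1}=a_4=0$, the combinations
\[
a_{r-1}X_{r-1}+a_rY_r=0,\qquad r=0,\dots,4,
\]
have a Hermitian characteristic matrix.  This freedom is well known, as is its
effect on the characteristics (see \cite[Sec.~4.5]{FR}, and \cite{Sen} for
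general hyperbolizations of this type).  Denote the frame components of a
covector by $(\tau,\xi)$, with $\xi=(\xi_1,\xi_2,\xi_3)$, and put
$\zeta=\xi_1+i\xi_2$.  The weights $(1,3,3,1)$ give Friedrich's system, whose
determinant contains the unphysical factor $4\tau^2-|\xi|^2$.  Equal weights
single out the direction $e_3$, as do the boundary-adapted equations of
Friedrich and Nagy \cite{FN}, and give the unphysical factor
$2\tau^2-|\zeta|^2$.

We take instead the weights $(1,1,0,1)$.  The equations become
\begin{align}
\Delta\psi_0-\delta\psi_1&=0,\nonumber\\
(D+\Delta)\psi_1-\bar\delta\psi_0-\delta\psi_2&=0,\label{max}\\
D\psi_2-\bar\delta\psi_1&=0,\nonumber
\end{align}
and
\begin{equation}\label{neu}
\Delta\psi_3-\delta\psi_4=0,\qquad D\psi_4-\bar\delta\psi_3=0 .
\end{equation}
In flat spacetime (\ref{max}) is the evolution part of Maxwell's equations and
(\ref{neu}) is the neutrino equation.  That such groups of components satisfy
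equations of lower spin is Penrose's spin lowering \cite{PR}.  What matters
here is that one triple and one pair contain every Weyl component exactly
once.  The two groups are coupled only through undifferentiated terms, and the
characteristic matrix consists of the blocks
\begin{equation}\label{blocks}
\begin{pmatrix}\tau-\xi_3&-\zeta&0\\-\bar\zeta&2\tau&-\zeta\\
0&-\bar\zeta&\tau+\xi_3\end{pmatrix},
\qquad
\begin{pmatrix}\tau-\xi_3&-\zeta\\-\bar\zeta&\tau+\xi_3\end{pmatrix}.
\end{equation}
They are Hermitian, with determinants $2\tau(\tau^2-|\xi|^2)$ and
$\tau^2-|\xi|^2$.  They are positive definite at $(\tau,\xi)=(1,0)$ and
nonsingular on the connected set $\tau>|\xi|$, hence positive definite on that
set.  Regarded as ten real equations, (\ref{max}) and (\ref{neu}) therefore
form a symmetric hyperbolic system with characteristic polynomial
\begin{equation}\label{char}
4\tau^2(\tau^2-|\xi|^2)^4 .
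\end{equation}

\section{Determination of the Frame and Connection from the Weyl Field}

To couple the metric to $\psi$ without adding modes on the light cone, we use
Friedrich's device of transporting the frame along the world lines of the
observers \cite{Fri96,FN,FR}.  Choose arbitrary smooth fields $N>0$,
$\beta$ (tangent to the slices $\Sigma_t=\{t\}\times\Sigma$) and $F$ (with
values in $so(1,3)$), and set
\begin{equation}\label{gauge}
e_0=N^{-1}(\partial_t-\beta),\qquad \omega_0=F .
\end{equation}
Thus $F$ prescribes the acceleration and rotation of the frame.  The unknowns
are the three spacetime vector fields $e_i$ and the three matrices $\omega_i$.

The curvature two-form of an Einstein metric with Weyl tensor $C$ is
$\cR=\frac12\cR_{ab}\theta^a\wedge\theta^b$, where
\[
(\cR_{ab})^c{}_d=C^c{}_{dab}
 +\tfrac{\Lambda}{3}(\delta^c_a\eta_{db}-\delta^c_b\eta_{da}).
\]
Let $\Omega$ be the actual curvature of $\nabla$, and define
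\[
T^a=d\theta^a+\omega^a{}_b\wedge\theta^b,\qquad Z=\Omega-\cR .
\]
If the torsion $T$ and the two-form $Z$ both vanish, then $\nabla$ is the
Levi-Civita connection and $\mathrm{Ric}(g)=\Lambda g$.  We impose only
$T(e_0,e_i)=0$ and $Z(e_0,e_i)=0$, that is,
\begin{align}
[e_0,e_i]&=(F^c{}_i-\omega_i{}^c{}_0)\,e_c,\label{frame}\\
e_0(\omega_i)&=e_i(F)-[F,\omega_i]
 +(F^c{}_i-\omega_i{}^c{}_0)\,\omega_c+\cR_{0i}.\label{conn}
\end{align}
Since $e_0$ and $F$ are given, these are $12+18$ transport equations along
$e_0$.  They contain no other derivatives of the unknowns.

\section{Symmetric Hyperbolic System for $(e_i,\omega_i,\psi)$}

Let $\bS$ denote the system (\ref{max}), (\ref{neu}), (\ref{frame}),
(\ref{conn}).  By the two preceding sections it is symmetric hyperbolic as
long as the $e_a$ are independent and $dt$ is timelike.

Let $(\bar g,K)$ be smooth data on $\Sigma$ satisfying the constraints
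\begin{equation}\label{con}
\bar R-K_{ij}K^{ij}+(\mathrm{Tr}K)^2=2\Lambda,\qquad
\bar\nabla^jK_{ij}=\bar\nabla_i\mathrm{Tr}K .
\end{equation}
On $\Sigma_0$ take for $e_i$ a $\bar g$-orthonormal frame tangent to
$\Sigma_0$, for $\omega_i{}^j{}_k$ its Levi-Civita coefficients, and put
$\omega_i{}^j{}_0=-K_{ij}$.  Then $T(e_i,e_j)=0$ on $\Sigma_0$, and
$\Omega(e_i,e_j)$ is given there by the Gauss and Codazzi expressions.  After
the $\Lambda$ term is subtracted, (\ref{con}) says that the Gauss expression
is the double dual of a symmetric trace-free tensor and that the Codazzi
expression is the dual of another.  These two tensors are, up to sign, the
electric and magnetic parts of the unique Weyl tensor $C$ for which
$Z(e_i,e_j)=0$ on $\Sigma_0$.  We take this $C$ as the initial value of
$\psi$.

\begin{theorem}
For any $N>0$, $\beta$ and $F$, the system $\bS$ is first order symmetric
hyperbolic, with characteristic polynomial $4\tau^{32}(\tau^2-|\xi|^2)^4$.  If
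$\Sigma$ is compact, $\bS$ has a unique smooth solution with the above data on
some interval $|t|<t_0$.  Its metric satisfies $\mathrm{Ric}(g)=\Lambda g$ and
induces $(\bar g,K)$ on $\Sigma_0$.  Every Einstein development of
$(\bar g,K)$ is isometric to it near $\Sigma_0$.
\end{theorem}

\begin{proof}
The polynomial is (\ref{char}) multiplied by $\tau^{30}$.  Local existence and
uniqueness for smooth data hold for every quasilinear symmetric hyperbolic
system \cite{Kato}.  We take $t_0$ so small that the $e_a$ remain independent
and $dt$ remains timelike.  It must be shown that $T$ and $Z$ vanish.

Equations (\ref{max}) and (\ref{neu}) say that
\begin{equation}\label{ev}
Y_0=X_1=X_3=Y_3=0,\qquad Y_1=-X_0 .
\end{equation}
The quantities not yet known to vanish are therefore
\[
U=(T_{ij},\,Z_{ij},\,X_0,\,X_2,\,Y_2),
\]
where $T_{ij}=T(e_i,e_j)$ and $Z_{ij}=Z(e_i,e_j)$.  We write $\simeq$ for
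equality modulo terms linear and homogeneous in $U$, with smooth coefficients
and without derivatives of $U$.

Let $d^\omega$ be the covariant exterior derivative.  We have
$d^\omega T=\Omega\wedge\theta$, $d^\omega\Omega=0$ and $\cR\wedge\theta=0$.
Hence
\begin{equation}\label{ids}
d^\omega T=Z\wedge\theta,\qquad
d^\omega Z=-\tfrac12\nabla_c\cR_{ab}\,\theta^c\wedge\theta^a\wedge\theta^b
 -\cR_{ab}\,T^a\wedge\theta^b .
\end{equation}
The term in $\nabla\cR$ is linear in the $X_r$, $Y_r$ and their conjugates.
Evaluating (\ref{ids}) on $(e_0,e_i,e_j)$, and using
$T(e_0,\cdot)=Z(e_0,\cdot)=0$, gives
\begin{equation}\label{sub1}
e_0(T_{ij})\simeq0,\qquad e_0(Z_{ij})\simeq0 .
\end{equation}

Next consider $\nabla^{BA'}\nabla^A{}_{A'}\psi_{ABCD}$.  Because $\psi$ is
symmetric in $AB$, only the commutator
$\nabla_a\nabla_b-\nabla_b\nabla_a=\cR_{ab}+Z_{ab}-T_{ab}{}^c\nabla_c$ enters.
The contribution of $\cR$ is zero.  Indeed, its $\Lambda$ term produces traces
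of $\psi$, and its Weyl term produces a multiple of
$\psi^{ABE}{}_{(C}\psi_{D)ABE}$, which vanishes because
$\psi^{ABE}{}_{C}\psi_{DABE}$ is skew in $CD$.  In components we obtain
\[
\Delta X_r+\bar\delta Y_r-DY_{r+1}-\delta X_{r+1}\simeq0,\qquad r=0,1,2 .
\]
Here $D,\Delta,\delta,\bar\delta$ may be read as ordinary directional
derivatives, since the connection terms are $\simeq0$.  With (\ref{ev}), the
cases $r=0,2,1$ read
\begin{equation}\label{sub2}
e_0(X_0)\simeq0,\qquad
\Delta X_2+\bar\delta Y_2\simeq0,\qquad
\delta X_2+DY_2+\bar\delta X_0\simeq0 .
\end{equation}

On $\Sigma_0$ we have $T=Z=0$ by construction.  Pulling the second identity
(\ref{ids}) back to $\Sigma_0$ gives $\nabla_{[1}C_{23]de}=0$ there, which is
(\ref{div}).  Together with (\ref{ev}) this yields $X_0=Y_2=X_2=0$ on
$\Sigma_0$.  So $U=0$ initially.  Since $\Sigma_0$ is not characteristic for
(\ref{sub1}) and (\ref{sub2}), all derivatives of $U$ vanish on it as well.

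Put $P=e_0^2-e_1^2-e_2^2-e_3^2$, and let $O_s$ stand for any linear
differential expression of order at most $s$.  The matrix operator
$\left(\begin{smallmatrix}D&-\bar\delta\\-\delta&\Delta\end{smallmatrix}\right)$,
applied to the last two equations (\ref{sub2}), gives
\[
P(X_2,Y_2)=O_2(X_0)+O_1(U).
\]
Now apply $e_0$ and use $e_0(X_0)\simeq0$.  Apply also $P$ to (\ref{sub1}) and
to the first equation (\ref{sub2}).  The result is
\[
e_0P\,U=O_2(U).
\]
This linear system has a diagonal principal part.  The operator $e_0P$ is
strictly hyperbolic with respect to $dt$, because no nonzero null covector
annihilates the timelike vector $e_0$.  By Leray's theorem, a solution of such
a system with zero Cauchy data is zero \cite{Ler,CB}.  Hence $U=0$, and $g$ is
an Einstein metric with the required data.

Conversely, take any Einstein development of $(\bar g,K)$.  Along each
integral curve of the given field $e_0$, with parameter $s$, solve the
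ordinary differential equations
\[
\frac{d\Phi}{ds}=E_0,\qquad \nabla_{E_0}E_b=F^c{}_b\,E_c
\]
for a point $\Phi$ of the development and an orthonormal frame $E_b$ at that
point.  Start on the initial surface, with $E_0$ its unit normal and
$E_i=e_i$.  The resulting map $\Phi$ is a diffeomorphism near $\Sigma_0$.  The
pulled-back frame and connection satisfy (\ref{gauge}).  Together with the
Weyl tensor they solve $\bS$ with the same data, so they coincide with our
solution.
\end{proof}

Compactness serves only to make $t_0$ uniform, since the domain of dependence
is determined by the light cone.

The modes of zero speed follow $e_0$.  If $N=N(t)$ and $F=0$, with any shift,
then (\ref{frame}) and (\ref{conn}) give linear homogeneous transport
equations for $e_i(t)$ and for the antisymmetric part of $\omega_i{}^j{}_0$.
Both therefore remain zero.  In this case $e_0$ is the unit normal to the
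slices, as in \cite{CBYA}, and there are 34 unknowns in all.  Any other
spacelike foliation of a solution is obtained, with $e_0$ normal to it, by
choosing for $N,\beta,F$ the values that belong to that foliation.  For
general $N,\beta,F$ the observers need not be normal to the slices.  We do not
use the algebraic gauge of \cite{CBYA}, which puts a gauge wave on the light
cone.

\section{The Least Number of Modes on the Light Cone}

Consider now any first order system.  Linearize it about Minkowski spacetime
in inertial coordinates, and write its principal part as
\[
\partial_tu=A(\partial)u,\qquad u\in\R^n,\qquad
A(\xi)=\xi_1A_1+\xi_2A_2+\xi_3A_3 .
\]
Complex unknowns are split into real and imaginary parts.  For $\xi\neq0$ let
$V(\xi)=\ker(A(\xi)-|\xi|)$ be the space of modes at the speed of light.  The
system is strongly hyperbolic with only physical characteristics when $A(\xi)$
is diagonalizable with eigenvalues among $0,\pm|\xi|$.  This is equivalent to
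\begin{equation}\label{cube}
A(\xi)^3=|\xi|^2A(\xi).
\end{equation}
The matrix
\begin{equation}\label{Pi}
\Pi=A(\xi)^2+\tau A(\xi),\qquad \tau=|\xi|,
\end{equation}
is then $2\tau^2$ times the spectral projector onto $V(\xi)$.  Hence
$m=\dim V(\xi)$ does not depend on $\xi$, and $A(\xi)$ has rank $2m$.

Let $\cP(\xi)$ be the two-dimensional space of Weyl tensors $C$ for which
$Cf(|\xi|t+\xi\cdot x)$ solves the Bianchi equations for all profiles $f$.  We
say that the system \emph{carries gravitational waves} if the following holds.
\begin{quote}
(W)\quad There is a linear map $L$ from $\R^n$ to the space of Weyl tensors
such that $L\,V(\xi)\supset\cP(\xi)$ for every $\xi\ne0$.
\end{quote}
For $\bS$, and for the Einstein-Bianchi system, $L$ reads off the Weyl tensor.
But (W) does not require the curvature to be an unknown.  The transverse
trace-free wave $h_{ij}=H_{ij}f(|\xi|t+\xi\cdot x)$ satisfies the linearized
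geodesic, algebraic and harmonic gauge conditions.  It gives a solution
$u=\sum_ju_jf^{(j)}$ of the linearized system, and the coefficient of the
highest derivative of $f$ lies in $V(\xi)$.  The electric and magnetic parts
of the Weyl tensor of this wave are $-\frac12\partial_t$ applied to the pair
$(\partial_th,\pm\curl h)$, the sign being a convention.  So if the highest
unknowns are the first derivatives of the metric, we let $L$ read off the
symmetric trace-free parts of this pair.  If they are the derivatives of $K$,
we use the time derivative of the pair.  In this way (W) holds for the
Einstein-Christoffel, Einstein-Ricci and first order harmonic systems.  A
formulation that does not satisfy (W) is outside the scope of what follows.

Parametrize the null covectors with $\tau>0$ by $(z,w)\in\C^2\setminus\{0\}$:
\begin{equation}\label{spinor}
\tau+\xi_3=z\bar z,\qquad \tau-\xi_3=w\bar w,\qquad \zeta=z\bar w .
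\end{equation}
The symbols of $X_r$ and $Y_r$ are then $\bar z(\cD\psi)_r$ and
$-\bar w(\cD\psi)_r$, where
\[
(\cD\psi)_r=z\psi_{r+1}-w\psi_r,\qquad r=0,\dots,3 .
\]
Thus $\cP(\xi)=\ker\cD$ consists of the complex multiples of
\[
p(z,w)=(z^4,\,z^3w,\,z^2w^2,\,zw^3,\,w^4).
\]
These vectors span $\C^5$.  So (W) implies that $L$ is onto and $n\ge10$.

We shall use polynomials in $z,w,\bar z,\bar w$.  An identity between them
that holds on $\C^2$ holds formally, so the four variables can be treated as
independent.  A polynomial has bidegree $(b,b')$ if it is homogeneous of
degree $b$ in $(z,w)$ and of degree $b'$ in $(\bar z,\bar w)$.

\begin{lemma}
If $\psi$ has polynomial entries of degree at most three in $(z,w)$, and
$\cD\psi=0$, then $\psi=0$.
\end{lemma}

\begin{proof}
The equations give $w^4\psi_0=z^4\psi_4$, so $z^4$ divides $\psi_0$.  Hence
$\psi_0=0$, and then successively $\psi_1=\dots=\psi_4=0$.
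\end{proof}

A complexified Weyl tensor is a pair $s=(\psi,\tilde\psi)\in\C^5\oplus\C^5$,
and it is real when $\tilde\psi=\bar\psi$.  Put
$\bD s=(\cD\psi,\bar\cD\tilde\psi)$, where $\bar\cD$ is $\cD$ with
$\bar z,\bar w$ in place of $z,w$.  The kernel of $\bD$ at $(z,w)$ is the
complexification of $\cP(\xi)$.  The Lemma and its conjugate show that a
gravitational polarization cannot be a polynomial of degree less than four in
the direction of propagation.  The projector (\ref{Pi}), however, is only
quadratic.  This is the source of the extra modes.

\begin{theorem}
If $A$ satisfies {\rm(\ref{cube})} and {\rm(W)}, then $m\ge4$ and $n\ge10$.
Both bounds are attained by {\rm(\ref{max})} and {\rm(\ref{neu})}.
\end{theorem}

\begin{proof}
Suppose that $m\le3$.  We complexify $V(\xi)$, $\cP(\xi)$ and $L$, and
consider the complex vector space
\[
\cC=\{L\Pi u:\ u\in\C^n\}.
\]
Its elements are polynomial maps $s=(\psi,\tilde\psi)$ of bidegree $(2,2)$.
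Their values at a given $(z,w)$ fill out $LV(\xi)$.  By the Lemma, $\bD$ is
injective on $\cC$.  We show that $\dim\cC\ge6$ and also that $\dim\cC\le4$.

\emph{Lower bound.}  By (W) there is a real $u_0$ with $s_0=L\Pi u_0\ne0$.
Then $\bD s_0\ne0$ on an open dense set of $(z,w)$.  On this set $LV(\xi)$ is
strictly larger than $\cP(\xi)$, so $m=3$ and $L$ is injective on $V(\xi)$.
If $L\Pi u$ vanishes identically, then $\Pi u=0$ on this set, and hence
everywhere.  Since $\Pi(\xi)-\Pi(-\xi)=2|\xi|A(\xi)$, we get $A(\xi)u=0$ for
all $\xi$.  For a fixed $\xi\neq0$ the range of $A(\xi)$ has dimension six and
meets the kernel only at zero.  So $u\mapsto L\Pi u$ is injective on this
range, and $\dim\cC\ge6$.

\emph{Upper bound.}  At each $(z,w)$ the space $LV(\xi)$ has dimension at most
three and contains the two-dimensional kernel of $\bD$.  The vectors $\bD s$,
$s\in\cC$, are therefore proportional at every point, and so proportional over
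the field of rational functions.  Write $\bD s_0=f_0\,\sigma$, where the
entries of $\sigma=(\sigma',\sigma'')$ have no common factor.  Because $s_0$
is real, conjugation exchanges the two halves of $\bD s_0$.  Hence $\sigma'$
and $\sigma''$ are both nonzero, and $f_0$ has bidegree $(b,b)$ for some $b$.
As $\cD\psi$ has bidegree $(3,2)$, we have $b\le2$.  By unique factorization,
\[
\bD s=f_s\,\sigma\qquad\text{for every } s\in\cC,
\]
with $f_s$ a polynomial of bidegree $(b,b)$.  The map $s\mapsto f_s$ is linear
and injective.  If $b\le1$, this gives $\dim\cC\le4$.

Let $b=2$.  Then $\sigma'$ is linear in $(z,w)$ and independent of
$(\bar z,\bar w)$.  Let $Q$ be the space of quadratic forms $\varphi(z,w)$
such that $\varphi\sigma'=\cD\chi$ for some vector $\chi$ of quadratic forms
in $(z,w)$.  We claim that $\dim Q\le2$.  Otherwise there are vectors
$\chi,\chi'$ with $\cD\chi=z^2\sigma'$ and $\cD\chi'=zw\sigma'$, and a vector
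$\chi''$ with $\cD\chi''=w^2\sigma'$.  The Lemma gives $w\chi=z\chi'$ and
$w\chi'=z\chi''$.  Therefore $\chi=z^2c$ with $c\in\C^5$ constant, and
$\sigma'=\cD c$.  The Lemma now gives $\psi=f_sc$ for every
$s=(\psi,\tilde\psi)\in\cC$.  This is impossible, because the values of $\cC$
at $(z,w)$ include $(p(z,w),0)$, and $p$ is not proportional to a constant
vector.

Expanding $\cD\psi=f_s\sigma'$ in the monomials
$\bar z^2,\bar z\bar w,\bar w^2$ shows that the three coefficients of $f_s$
lie in $Q$.  In the same way, $\sigma''$ defines a space $\tilde Q$ of
quadratic forms in $(\bar z,\bar w)$, of dimension at most two, that contains
the coefficients of $z^2,zw,w^2$ in $f_s$.  Thus $f_s\in Q\otimes\tilde Q$,
and again $\dim\cC\le4$.  This contradiction proves that $m\ge4$.
\end{proof}

The Lemma also shows that the additional cone in Friedrich's system cannot be
avoided if one insists on $m=2$.

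\begin{proposition}
In place of {\rm(\ref{cube})}, suppose that $(A^2-|\xi|^2)\,q(A,\xi)=0$, where
$q(\tau,\xi)$ is a real homogeneous polynomial of degree $d$ that does not
vanish at any nonzero real null covector.  If {\rm(W)} holds and
$\dim V(\xi)=2$ for all $\xi\neq0$, then $d\ge3$.
\end{proposition}

\begin{proof}
On the null cone the matrix $\Pi'=(A+\tau)\,q(A,\xi)$ satisfies
$(A-\tau)\Pi'=0$, and it acts on $V(\xi)$ as the nonzero number
$2\tau q(\tau,\xi)$.  Its range is therefore $V(\xi)$.  Since
$LV(\xi)=\cP(\xi)$, we have $L\Pi'\ne0$ and $\bD L\Pi'=0$.  The bidegree of
$\Pi'$ is $(d+1,d+1)$, so the Lemma gives $d+1\ge4$.
\end{proof}

Friedrich's system has $q=\tau(4\tau^2-|\xi|^2)$ and attains this bound.

\section{Uniqueness of the Ten-Component System}

Unknowns that obey transport equations, and whose derivatives occur nowhere
else, contribute zero rows and columns to $A$.  They can be discarded without
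affecting (\ref{cube}), (W) or $m$.  When only ten unknowns remain, the
splitting used in Sec.~2 is forced.

\begin{theorem}
Let $n=10$, and let $A$ be symmetrizable and satisfy {\rm(\ref{cube})} and
{\rm(W)}.  Then a constant linear change of unknowns turns $A$ into the
principal part of {\rm(\ref{max})} and {\rm(\ref{neu})}.
\end{theorem}

\begin{proof}
The map $L$ is bijective, and we use it to identify $\R^{10}$ with
$\C^5\ni\psi$.  Let $G$ be the symmetrizing inner product.  For each covector,
the real symmetric form $G(u,(\tau-A(\xi))u')$ is the real part of
$H(u,u')+B(u,u')$, with $H$ Hermitian and $B$ complex bilinear and symmetric.
Both $H$ and $B$ are linear in the covector.  At the covector (\ref{spinor})
the real form vanishes for all $u$ when $u'$ is any complex multiple of
$p(z,w)$.  Replacing $u$ by $iu$ separates the two parts and gives
$B(u,p(z,w))=0$.  Write
\[
B=\bar z\,(zB_1+wB_2)+\bar w\,(zB_3+wB_4)
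\]
with constant symmetric forms $B_1,\dots,B_4$.  Then
$(zB_1+wB_2)(p',p)=0$, where $p=p(z,w)$ and $p'=p(z',w')$.  By symmetry, also
$(z'B_1+w'B_2)(p',p)=0$.  So $B_1(p',p)=B_2(p',p)=0$ whenever $zw'\ne z'w$,
and hence $B_1=B_2=0$.  Likewise $B_3=B_4=0$.  Thus $G$ is the real part of a
Hermitian inner product, for which $A(\xi)$ is a Hermitian $5\times5$ matrix.

By Theorem 2, and because $2m\le10$, the space $V(\xi)$ has complex dimension
two and $\ker A(\xi)$ has complex dimension one.  Hence $|\xi|^2-A(\xi)^2$ is
a nonnegative Hermitian matrix of rank one and trace $|\xi|^2$, with quadratic
entries.  By unique factorization it equals either $|\xi|^2\kappa\kappa^*$
with $\kappa$ constant, or $\kappa(\xi)\kappa(\xi)^*$ with $\kappa$ linear in
$\xi$.  In the first case every $V(\xi)$ would be orthogonal to $\kappa$,
contrary to the fact that the vectors $p$ span $\C^5$.  In the second case
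$A\kappa=0$ and $\kappa^*\kappa=|\xi|^2$, so the Hermitian $6\times6$ matrix
\[
\hat A(\xi)=\begin{pmatrix}A(\xi)&\kappa(\xi)\\\kappa(\xi)^*&0\end{pmatrix}
\]
satisfies $\hat A^2=|\xi|^2$.  It is a representation of the Clifford
relations, and is therefore an orthogonal sum of three blocks $\pm\gamma(\xi)$,
where
\[
\gamma(\xi)=\begin{pmatrix}\xi_3&\zeta\\\bar\zeta&-\xi_3\end{pmatrix}.
\]

The vector $(p(z,w),0)$ is an eigenvector of $\hat A$ with eigenvalue $\tau$.
Its component $(y_1,y_2)$ in a block $-\gamma$ would satisfy
$\bar zy_1+\bar wy_2=0$, and would vanish because it is holomorphic in
$(z,w)$.  Since the vectors $p$ span five dimensions, there is no such block.
Thus $\C^6=\C^2\otimes\C^3$ and $\hat A=\gamma\otimes1$.

Finally, $A$ is the compression of $\hat A$ to the orthogonal complement of a
unit vector $\nu$ with $\nu^*\hat A(\xi)\nu=0$ for all $\xi$.  This condition
says that the partial trace of $\nu\nu^*$ over $\C^3$ is half the identity.
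In a suitable orthonormal basis of $\C^3$, the vector $\nu$ is therefore the
antisymmetric element of $\C^2\otimes\C^2\subset\C^2\otimes\C^3$.  Its
complement is $\mathrm{Sym}^2\C^2\oplus\C^2$.  The compression is
$\frac12(\gamma\otimes1+1\otimes\gamma)$ on the first summand and $\gamma$ on
the second.  These are the principal parts of (\ref{max}) and (\ref{neu}).
\end{proof}

\section{Rotationally Covariant Hyperbolic System}

We call a system covariant if $\R^n$ carries a representation $\rho$ of
$SO(3)$ such that $\rho(R)A(\xi)=A(R\xi)\rho(R)$ and $L$ is equivariant.  This
is the case for equations written with space tensors and no preferred
direction, such as those of \cite{CBYA,AY}.

Let $E_{ij}$ and $B_{ij}$ be the electric and magnetic parts of $C$.  As in
Sec.~2, $\nabla_aE$ and $\nabla_aB$ denote the corresponding parts of
$\nabla_aC$.  Put $(\curl E)_{ij}=\epsilon_{kl(i}\nabla_kE_{j)l}$.  With the
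appropriate sign of $B$, the Bianchi equations are $\nabla_0E=\curl B$,
$\nabla_0B=-\curl E$ and $\nabla_jE_{ij}=\nabla_jB_{ij}=0$.  We add a single
vector unknown $v$, in the manner of divergence cleaning \cite{Munz} and of
the $\lambda$-systems of \cite{BFHR}, and we choose its coefficient so as to
move the cone of speed $1/2$ onto the light cone:
\begin{align}
\nabla_0E_{ij}&=(\curl B)_{ij}
 +\sqrt{3/2}\,\bigl(e_{(i}(v_{j)})-\tfrac13\delta_{ij}\,e_k(v_k)\bigr),
 \nonumber\\
\nabla_0B_{ij}&=-(\curl E)_{ij},\label{cov}\\
e_0(v_i)&=\sqrt{3/2}\;\nabla_jE_{ij}.\nonumber
\end{align}
Let $\xi\times E$ be the symbol of $\curl E$, and put
$M(\xi)E=(-\xi\times E,\sqrt{3/2}\,E\xi)$.  For the splitting of the unknowns
into $E$ and $(B,v)$, the matrix $A$ is
$\left(\begin{smallmatrix}0&M^T\\M&0\end{smallmatrix}\right)$, which is
symmetric.  Take $\xi=(0,0,1)$, and let $E'$ be the trace-free part of the
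upper $2\times2$ block of $E$.  Then
\[
|\xi\times E|^2=|E'|^2+\tfrac12(E_{13}^2+E_{23}^2),\qquad
|E\xi|^2=E_{13}^2+E_{23}^2+E_{33}^2 ,
\]
\[
|E|^2=|E'|^2+2(E_{13}^2+E_{23}^2)+\tfrac32E_{33}^2 .
\]
Hence $M^TM=|\xi|^2$, and the characteristic polynomial of (\ref{cov}) is
$\tau^3(\tau^2-|\xi|^2)^5$.

With (\ref{frame}) and (\ref{conn}), the equations (\ref{cov}) form a
symmetric hyperbolic system.  The solution found in Theorem 1 satisfies all
the Bianchi equations, so it solves this system with $v=0$.  By uniqueness it
is the solution that has the data of Sec.~4 and $v=0$ on $\Sigma_0$.  The
existence and equivalence statements of Theorem 1 therefore hold for the
covariant system as well.

\begin{theorem}
If a covariant system satisfies {\rm(\ref{cube})} and {\rm(W)}, then $m\ge5$
and $n\ge13$.  Both bounds are attained by {\rm(\ref{cov})}.
\end{theorem}

\begin{proof}
The matrix $A_3$ commutes with rotations about the third axis.  Let $A^{(h)}$
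be its restriction to the vectors of helicity $h$ in $\C^n$.  A half turn
about the first axis reverses both $h$ and $A_3$, whereas complex conjugation
reverses $h$ alone.  So if $A^{(h)}\ne0$, then $A^{(h)}$ and $A^{(-h)}$ both
have the eigenvalue 1.  By (W), $A^{(2)}\neq0$.  To prove $m\ge5$ it suffices
to show that $A^{(1)}\neq0$ and $A^{(0)}\neq0$.

Decompose $\C^n$ according to the spin $j$.  By the Wigner-Eckart theorem
\cite{Edm}, $A^{(h)}$ connects spin $j$ only to spins $j'=j,j\pm1$, where
$j,j'\ge|h|$.  Its blocks have the form
\[
h\,W_{jj}\quad(j'=j),\qquad\qquad
\sqrt{\max(j,j')^2-h^2}\;W_{j'j}\quad(j'=j\pm1),
\]
with matrices $W_{j'j}$ that do not depend on $h$.  If $A^{(1)}=0$, then
$W_{j'j}=0$ for all $j,j'\ge1$, and so $A^{(2)}=0$, which is false.  If
$A^{(0)}=0$, then $W_{j'j}=0$ for $j'\ne j$.  The eigenvalue 1 of $A^{(2)}$
then produces the eigenvalue $1/2$ of $A^{(1)}$, contrary to (\ref{cube}).
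Thus $m\ge5$.

Since $L$ is onto and equivariant, $\R^n$ contains two copies of spin 2.  If
$n\le12$, the remaining unknowns are scalars.  No two spins then differ by
one, so $A^{(0)}=0$, which we have just excluded.
\end{proof}

In particular, no covariant system for the Weyl tensor alone is strongly
hyperbolic with only physical characteristics.  One must either enlarge the
set of unknowns, as was done in \cite{CBYA}, or choose a direction, as in
Sec.~2.

\section{A Concluding Remark on the Extra Modes}

In Maxwell's theory a violation of the constraints stays at rest, and only the
two physical polarizations move.  Nothing of the kind is possible for a system
satisfying (\ref{cube}) and (W).  The polynomial $\bD L\Pi$ never vanishes
identically, so in almost every direction there is a mode at the speed of
light whose image under $L$ violates the Bianchi equations.  The system $\bS$
keeps such modes to the minimum allowed by Theorem 2.  Its constraints
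propagate by (\ref{sub1}) and (\ref{sub2}), which again have only physical
characteristics.  The torsion, the quantities $Z_{ij}$ and the Gauss
constraint $X_0$ of the Maxwell triple are transported along $e_0$.  Only the
pair $(X_2,Y_2)$ travels on the light cone, and it accounts for the two modes
that accompany the two gravitational polarizations.

\end{document}
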